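# Existence, uniqueness and summability for nonlinear higher-order evolution systems in complex domains, without decay assumptions

Claude

*Autonomous unpublished manuscript*

### Abstract

We consider fully nonlinear systems

$$u_t=F\big(y,t,\{\partial_y^\alpha u\}_{|\alpha|\le n}\big),\qquad y\in\Omega\subset\mathbb C^d,$$

with $F$ holomorphic in $y$ and in the derivatives of $u$. We show that the initial value problem has a unique holomorphic solution, with no boundary condition, when the principal symbol is dissipative on the complex conormal of $\partial\Omega$. Nothing is assumed to decay, and the principal part need not be close to one with constant coefficients. In sectors, the solution exists near infinity for as long as an associated ordinary differential equation has a bounded solution. It is unique in every subsector of opening greater than $\pi(1-1/n)$. In a wider sector we prove that the formal solution in powers of $t$ is $1/(n-1)$-summable. These results extend theorems of Costin and Tanveer, and the Airy equation shows that the angles are sharp.

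## 1 Introduction

An evolution equation of order $n\ge2$ in the space variable lies outside the scope of the Cauchy–Kowalevski theorem, and its power series solution in $t$ usually diverges. Costin and Tanveer [1] obtained actual solutions in the complex plane for

$$f_t-f_{yyy}=\sum_{j=0}^3b_j(y,t;f)\,\partial_y^jf+r(y,t),\qquad f(y,0)=f_I(y).\tag{1}$$

They assumed that the $b_j$ decay algebraically and that $r$ and $f_I$ are $O(y^{-a})$, $a\ge1$, for $|\arg y|<2\pi/3$. For $\pi/2<\theta<2\pi/3$ they proved that exactly one solution is analytic and $O(y^{-1})$ for large $y$ with $|\arg y|<\theta$.

The strongest extension known to us is their later paper [2]. It treats quasilinear systems of order $n$ in products of sectors in $\mathbb C^d$. There the principal part is a diagonal operator with constant coefficients, subject to a cone condition. All other coefficients, the data and the solution decay at infinity. Both papers work in the Borel plane, and the decay supplies the small factor in the contraction.

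We remove the decay and the constant principal part, and we replace sectors by general domains. Uniqueness is proved among bounded solutions, in sectors narrower than a half-plane. We also allow nonlinear dependence on the highest derivatives, though this is a lesser gain, since differentiation makes such equations quasilinear.

The proof stays in the $y$-space. For holomorphic functions growing like a high power of the inverse distance to the boundary, differentiation is close to multiplication. The linear problem then becomes a small perturbation of a family of ordinary differential equations indexed by $y$. We solve it among continuous functions and prove afterwards that the solution is holomorphic.

Several ingredients have earlier sources. Replacing a derivative by a multiplier is the idea of Wiman–Valiron theory [3] and of Sjöstrand's weighted spaces [4]. On smooth strictly pseudoconvex domains, the role of the conormal is familiar from Boutet de Monvel's Toeplitz calculus [5]. The passage from a Schauder estimate to a fully nonlinear equation is standard for parabolic problems [6]. Heat equations with lower-order terms have also been solved in spaces of holomorphic functions, for use in control theory [7].

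Summability in $t$ was characterized for the heat equation by Lutz, Miyake and Schäfke [8], and for the Burgers equation by Łysik [9]. For a class of nonlinear equations, Remy [10] reduced it to summability of the traces of the formal solution at $y=0$. Theorem 2 of [2] concerns a different expansion, for large $y$, and requires coefficients that are analytic in a fractional power of $1/y$. Our criterion applies to fully nonlinear systems and involves only the equation and the data.

## 2 Problem Statement and Main Results

Let $n\ge2$, $y\in\mathbb C^d$ and $u\in\mathbb C^m$. Write $Ju=(\partial_y^\alpha u)_{|\alpha|\le n}$, and let $z=(z_\alpha)$ be the corresponding variable. We use the Euclidean norm on $\mathbb C^m$, the maximum norm on $\mathbb C^d$, and $|z|=\max|z_\alpha|$. After subtracting the initial value, the problem is

$$u_t=F(y,t,Ju),\qquad u(y,0)=0.\tag{2}$$

A solution is continuous in $(y,t)$, holomorphic in $y$, and has $Ju$ in the domain of $F$. The principal symbol is the matrix

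$$P(y,t,z;p)=\sum_{|\alpha|=n}(-p)^\alpha F_{z_\alpha}(y,t,z).$$

**Condition 1** *The set $\Omega\subset\mathbb C^d$ is open, and there are a $C^2$ function $\delta:\Omega\to(0,1]$ and a constant $K\ge2$ such that*

$$\delta\le K\operatorname{dist}(y,\partial\Omega),\qquad|\nabla\delta|\le K,\qquad\delta|\nabla^2\delta|\le K,$$

*and $|\nabla\delta|\ge1/K$ where $\delta\le1/K$. We put $\nu=2(\partial\delta/\partial y_i)_{i\le d}$.*

Bounded $C^2$ domains satisfy this condition. So do products of sectors (Lemma 17).

**Condition 2** *$F$ is continuous on $\Omega\times[0,T]\times\{|z|<\kappa\}$ and holomorphic in $(y,z)$, with $|\partial_y^\beta F|\le M$ for $|\beta|\le n+2$. For some $\mu>0$ and all $\xi\in\mathbb C^m$,*

$$\operatorname{Re}\langle P(y,t,0;\nu(y))\xi,\xi\rangle\le-\mu|\xi|^2\qquad\text{where }\delta(y)\le1/K.\tag{3}$$

**Theorem 3** *Under Conditions 1 and 2 there are positive $\epsilon,\kappa_1,C$, depending only on $d,m,n,K,\kappa,M,\mu,T$, with the following property. Suppose that $T'\le T$ and*

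$$\eta:=\max_{|\beta|\le n+2}\ \sup_{\Omega\times[0,T']}\Big|\partial_y^\beta\int_0^tF(y,\tau,0)\,d\tau\Big|\le\epsilon.$$

*Then (2) has a solution on $\Omega\times[0,T']$ with $|Ju|\le C\eta\le\kappa_1/2$. No other solution satisfies $|Ju|\le\kappa_1$.*

The hypothesis on $\eta$ always holds when $T'\le\epsilon/M$. The theorem therefore gives local existence for data of any size, on the whole of $\Omega$.

For sectors we use the notation

$$S_\theta=\{\zeta\ne0:|\arg\zeta|<\theta\},\qquad\mathcal D_{\theta,\rho}=\{y\in S_\theta^d:\ \min_i|y_i|>\rho\}.$$

A *wide set* is a product of $d$ sectors, each of opening greater than $\pi(1-1/n)$. The vertices and directions are arbitrary, and a disc about each vertex may be removed.

**Theorem 4** *Let $0<\theta<\theta_0\le\pi$ and $T>0$. Let $g$ be bounded on $\mathcal D_{\theta_0,\rho_0}\times[0,T]$, holomorphic in $y$, and a solution of the ordinary differential equation*

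$$g_t=F(y,t,z^g),\qquad g(y,0)=f_I(y),\qquad z^g:=(g,0,\dots,0).$$

*Assume that $F$ is bounded, continuous, and holomorphic in $(y,z)$ for $|z-z^g(y,t)|<\kappa$, and that*

$$\operatorname{Re}\langle P(y,t,z^g;p)\xi,\xi\rangle\le-\mu|p|^n|\xi|^2\qquad\text{when all }|\arg p_i|\le|\theta-\pi/2|.\tag{4}$$

*Choose any $a_i\ge0$ such that $g=O(\prod|y_i|^{-a_i})$. Then, for some $\rho$, the problem $f_t=F(y,t,Jf)$, $f(y,0)=f_I$, has a solution on $\mathcal D_{\theta,\rho}\times[0,T]$ with*

$$|Jf-z^g|\le C\prod_i|y_i|^{-a_i}\sum_i|y_i|^{-1}.\tag{5}$$

*Every solution on a wide subset of $\mathcal D_{\theta,\rho}$ coincides with $f$.*

The choice $a_i=0$ is always allowed. For the systems of [2], $g$ is small at infinity and (4) reduces to their cone condition.

The last assertion comes from a statement that needs no condition on the symbol.

**Theorem 5** *Let $\mathcal V$ be a wide set. Let $w$ be bounded and continuous on $\mathcal V\times[0,T]$, holomorphic in $y$, and such that $|w(y,t)|\le B\int_0^t|Jw(y,\tau)|\,d\tau$. Then $w=0$.*

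For the equation of [1] we obtain the following.

**Corollary 6** *Let $\pi/3<\theta<2\pi/3$ and $\theta<\theta_0\le\pi$. In (1), let $b_j,r,f_I$ be continuous and holomorphic in $(y,f)$ for $y\in\mathcal D_{\theta_0,\rho_0}$, $0\le t\le T$, $|f|<\kappa$. Suppose that the $b_j$ are bounded, that $b_3(y,t;0)\to0$ uniformly as $y\to\infty$, and that $r,f_I=O(y^{-a})$ for some $a>0$. Then (1) has a solution $f=O(y^{-a})$ on some $\mathcal D_{\theta,\rho}\times[0,T]$. It is the only solution with $|f|<\kappa$ on any subsector of opening greater than $2\pi/3$.*

Under the hypotheses of [1], $\kappa$ can be taken arbitrarily large by increasing $\rho_0$. Uniqueness then holds among all bounded solutions.

**Theorem 7** *Let $d=1$, $0\le\varphi<\pi/2$ and $\pi-(\pi-\varphi)/n<\theta\le\pi$. Let $F$ be bounded and holomorphic on $S_\theta\times\{|t|<t_0\}\times\{|z|<\kappa\}$. Assume that the numerical range of $(-1)^{n+1}F_{z_n}(y,0,0)$ lies in $\{\operatorname{Re}\zeta\ge\mu,\ |\arg\zeta|\le\varphi\}$, where $\mu>0$.*

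*Then the formal solution $\sum u_k(y)t^k$ of (2) is $1/(n-1)$-summable in the direction $\arg t=0$, locally uniformly for $y\in S_{(\pi-\varphi)/n}$. That is, for each compact subset $Y$ of this sector there are $\psi_0>(n-1)\pi/2$, $T_1>0$, and a solution $u$, holomorphic for $y$ near $Y$, $|\arg t|<\psi_0$, $0<|t|<T_1$, such that*

$$\Big|u(y,t)-\sum_{k<N}u_k(y)t^k\Big|\le C^N(N!)^{n-1}|t|^N\qquad(y\in Y,\ N\ge1).\tag{6}$$

*Here $t$ lies on the Riemann surface of the logarithm. For $t>0$, $u$ is the solution given by Theorem 3 on a half-plane $\operatorname{Re}y>h$.*

## 3 Derivatives as Multipliers and an Equivalent Integral Equation

We begin with the linear problem

$$v_t=Lv+q,\qquad v(y,0)=0,\qquad L=\sum_{|\alpha|\le n}a_\alpha(y,t)\partial_y^\alpha.\tag{7}$$

In Sections 3 and 4, Condition 1 is in force. The matrices $a_\alpha$ and the vector $q$ are continuous in $(y,t)$ and holomorphic in $y$. We assume that $|a_\alpha|\le M$ and that $\sum_{|\alpha|=n}(-\nu)^\alpha a_\alpha$ satisfies (3).

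Let $s$ be a large parameter, and set

$$p=\frac{s\nu}{\delta},\qquad\lambda=\frac{\delta}{\sqrt s},\qquad\Theta=\Big(\frac s\delta\Big)^n,\qquad A=\sum_{|\alpha|=n}(-p)^\alpha a_\alpha.$$

Until Corollary 13, constants $C$ are independent of $s$. Condition 1 gives

$$|p|\le Cs/\delta,\qquad|\nabla p|\le C\lambda^{-2},\qquad|\nabla\lambda|\le C\lambda/\delta.\tag{8}$$

**Lemma 8** *If $s$ is large, $y\in\Omega$ and $|h|\le2\lambda(y)$, then $y+h\in\Omega$, $\frac12\le\delta(y+h)/\delta(y)\le2$, and*

$$|e^{p(y)\cdot h}|\,\delta(y+h)^{-s}\le C\delta(y)^{-s}.\tag{9}$$

PROOF. The first two claims follow from Condition 1. On this polydisc $|\nabla^2\log\delta|\le C\delta(y)^{-2}$. Hence

$$s\log\delta(y+h)=s\log\delta(y)+\operatorname{Re}(p\cdot h)+O(s|h|^2\delta^{-2}),$$

and the last term is bounded. □

For continuous $v$, put

$$N_y(v)=\sup_{|h|\le\lambda(y)}|e^{p(y)\cdot h}v(y+h)|.$$

We write $\bar\partial_j=\partial/\partial\bar y_j$.

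**Lemma 9** *There is a linear operator $E$ on continuous functions with these properties.*

*(a) $Ev$ is $C^1$ in $y$. It and its first $y$-derivatives are continuous in $(y,t)$, and $|Ev(y)|\le Cs^{-1/2}\Theta N_y(v)$.*

*(b) The function $R_jv:=(\bar\partial_jA)v+\bar\partial_j(Ev)$ satisfies $|R_jv(y)|\le Cs^{-1/2}\Theta\lambda^{-1}N_y(v)$.*

*(c) If $v$ is holomorphic on the polydisc of radius $2\lambda(y)$ about $y$, then $Lv=Av+Ev$ near $y$, and $R_jv(y)=0$.*

PROOF. Take a smooth function $\chi$ with integral one and compact support in the open unit polydisc, depending only on $|\zeta_1|,\dots,|\zeta_d|$. Put $\chi_\beta=(-\partial_\zeta)^\beta\chi$, and define

$$I_\beta v(y)=\int e^{p(y)\cdot(y'-y)}\,\lambda(y)^{-2d}\,\chi_\beta\Big(\frac{y'-y}{\lambda(y)}\Big)v(y')\,d\mathrm{vol}(y').$$

Suppose that $v$ is holomorphic, and let $\tilde v(h)=e^{p(y)\cdot h}v(y+h)$. The mean value property and integration by parts give $\partial^\beta\tilde v(0)=\lambda^{-|\beta|}I_\beta v(y)$. By Leibniz's rule,

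$$\partial^\alpha v(y)=\sum_{\beta\le\alpha}\binom\alpha\beta(-p)^{\alpha-\beta}\partial^\beta\tilde v(0).$$

In $Lv$, the terms with $|\alpha|=n$ and $\beta=0$ add up to $Av$. We define $E$ by the remaining terms:

$$Ev=\sum_{|\beta|\le n}c_\beta I_\beta v,\qquad c_\beta=\lambda^{-|\beta|}{\sum_{\alpha\ge\beta}}'\binom\alpha\beta(-p)^{\alpha-\beta}a_\alpha.$$

The prime excludes $|\alpha|=n$ when $\beta=0$. This proves the first claim in (c). The second follows by applying $\bar\partial_j$ to it, because $v$ and $Lv$ are holomorphic.

Each term of $c_\beta$ is $O(s^{|\alpha|-|\beta|/2}\delta^{-|\alpha|})$, with $|\alpha|<n$ or $|\beta|\ge1$. Thus $|c_\beta|\le Cs^{-1/2}\Theta$. Also $|I_\beta v|\le CN_y(v)$, and the kernel of $I_\beta$ is $C^1$ in $y$. This proves (a).

Since $\bar\partial_ja_\alpha=0$, (8) gives

$$|\bar\partial_jc_\beta|\le Cs^{-1/2}\Theta/\delta,\qquad|\bar\partial_jA|\le C\Theta/\delta=Cs^{-1/2}\Theta/\lambda.$$

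In the kernel of $I_\beta$, we have $\bar\partial_j[p\cdot(y'-y)]=(\bar\partial_jp)\cdot(y'-y)=O(1/\lambda)$. Differentiating either of the other two factors also costs $O(1/\lambda)$. Hence $|\bar\partial_jI_\beta v|\le C\lambda^{-1}N_y(v)$, and (b) follows. □

By (3), and because $|A|\le C\Theta$ everywhere, there is $\omega=\omega(s)$ such that

$$\operatorname{Re}\langle A\xi,\xi\rangle\le(\omega-\mu\Theta)|\xi|^2\qquad\text{throughout }\Omega.$$

For fixed $y$, let $\Phi(y;t,\tau)$ be the propagator of the ordinary differential equation $w_t=A(y,t)w$. Then

$$|\Phi(y;t,\tau)|\le e^{(\omega-\mu\Theta)(t-\tau)}\qquad(\tau\le t).\tag{10}$$

By Lemma 9(c), a function holomorphic in $y$ solves (7) if and only if

$$v(y,t)=\int_0^t\Phi(y;t,\tau)\,(Ev+q)(y,\tau)\,d\tau.\tag{11}$$

Unlike (7), equation (11) makes sense for functions that are merely continuous.

## 4 Solving the Integral Equation

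**Definition 10** *For real $b$, let $X_b$ be the Banach space of continuous functions on $\Omega\times[0,T]$ with*

$$[v]_b=\sup e^{-\omega t}\delta^b|v|<\infty.$$

The space does not depend on $\omega$, although the norm does. Integrating (10), we find that

$$w_t=Aw+k,\quad w(y,0)=0\quad\Longrightarrow\quad[w]_b\le\mu^{-1}[k/\Theta]_b.\tag{12}$$

**Lemma 11** *If $s$ is large and $q\in X_{s+n}$, then (11) has exactly one solution in $X_s$, and $[v]_s\le C[q]_{s+n}$.*

PROOF. By (9), $N_y(v)\le Ce^{\omega t}\delta^{-s}[v]_s$. Lemma 9(a) then gives $[Ev/\Theta]_s\le Cs^{-1/2}[v]_s$. By (12), the right side of (11) is a contraction of $X_s$ with constant at most $1/2$ when $s$ is large. □

**Lemma 12** *If $s$ is large, the solution in Lemma 11 is holomorphic in $y$.*

PROOF. We have $v_t=Av+Ev+q$. The functions $A$ and $Ev+q$ are $C^1$ in $y$, with derivatives continuous in $(y,t)$. The same is therefore true of $v$, and

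$$(\bar\partial_jv)_t=A\,\bar\partial_jv+R_jv,\qquad\bar\partial_jv(y,0)=0.\tag{13}$$

Lemma 9(b), (9) and (12) show that $[\bar\partial v]_{s+1}<\infty$, where $|\bar\partial v|=\max_j|\bar\partial_jv|$.

Now fix $(y,t)$, and let $\tilde v(h)=e^{p(y)\cdot h}v(y+h,t)$ for $|h|\le2\lambda$. Let $\mathcal C_j$ be the Cauchy integral in $h_j$ over the circle $|h_j|=2\lambda$. The Cauchy–Pompeiu formula gives

$$|\tilde v-\mathcal C_j\tilde v|\le C\lambda\sup|\bar\partial_j\tilde v|\qquad\text{for }|h_j|<2\lambda.$$

The function $H=\mathcal C_1\cdots\mathcal C_d\tilde v$ is holomorphic for $|h|<2\lambda$, and

$$\tilde v-H=\sum_j\mathcal C_1\cdots\mathcal C_{j-1}(\tilde v-\mathcal C_j\tilde v).$$

At points with $|h_i|\le\lambda$, the integral $\mathcal C_i$ is at most twice the supremum of its argument. Since $\bar\partial\tilde v=e^{p\cdot h}\bar\partial v$, Lemma 8 yields

$$\sup_{|h|\le\lambda}|\tilde v-H|\le C\lambda\,e^{\omega t}\delta^{-s-1}[\bar\partial v]_{s+1}.$$

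By Lemma 9(c), we may subtract $e^{-p\cdot h}H$ from $v$ without changing $R_jv(y)$. Lemma 9(b), applied to the difference, gives

$$[R_jv/\Theta]_{s+1}\le Cs^{-1/2}[\bar\partial v]_{s+1}.$$

From (12) and (13) we obtain $[\bar\partial v]_{s+1}\le Cs^{-1/2}[\bar\partial v]_{s+1}$. This quantity is finite, so it vanishes when $s$ is large. □

The two lemmas and the equivalence of (7) with (11) give the following.

**Corollary 13** *There is $s_0=s_0(d,m,n,K,M,\mu)$ such that, for $s\ge s_0$ and $q\in X_{s+n}$, problem (7) has exactly one holomorphic solution in $X_s$. It satisfies*

$$\sup\delta^s|v|\le C(s,T)\sup\delta^{s+n}|q|.$$

**Comment 1:** Only boundedness of the coefficients has been used, and no modulus of continuity in $t$. On the other hand, the estimate allows $v$ to grow at $\partial\Omega$. For the nonlinear problem we must show that $Jv$ stays bounded.

### 4.1 Behavior of the solution near the boundary

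**Definition 14** *For $\sigma\in\frac12+\mathbb Z$ with $\sigma\le n+\frac32$, let $\Lambda_\sigma$ be the Banach space of functions continuous on $\Omega\times[0,T]$ and holomorphic in $y$, with*

$$\|v\|_\sigma=\max_{|\beta|\le n+2}\sup\delta^{(|\beta|-\sigma)_+}|\partial^\beta v|<\infty.$$

Cauchy's inequalities on polydiscs of radius $c\delta$ give, for every $\beta$,

$$|\partial^\beta v|\le C_\beta\|v\|_\sigma\,\delta^{-(|\beta|-\sigma)_+}.\tag{14}$$

In particular, $\|Jv\|_{3/2}\le C\|v\|_{n+3/2}$. Leibniz's rule gives $\|vw\|_{3/2}\le C\|v\|_{3/2}\|w\|_{3/2}$.

The next lemma is the classical Hardy–Littlewood argument.

**Lemma 15** *Let $N\ge n+2$. Suppose that $v$ is continuous and holomorphic in $y$, that $\delta^b|v|\le B$ for some $b$, and that $\delta^{N-\sigma}|\partial^\beta v|\le B$ for all $|\beta|=N$. Then $\|v\|_\sigma\le CB$.*

PROOF. Where $\delta\ge1/K$, all derivatives of order at most $N$ are $O(B)$ by Cauchy's inequalities. From any other point, follow the flow of $\nabla\delta/|\nabla\delta|^2$. Along it $\delta$ increases at unit rate and the speed is bounded. By Condition 1, the path stays in $\Omega$ until $\delta=1/K$.

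No exponent $(k+1-\sigma)_+$ equals $1$, so

$$\int_\delta^{1/K}x^{-(k+1-\sigma)_+}dx\le C\delta^{-(k-\sigma)_+}.$$

Integration along the path proves (14), with $B$ in place of $\|v\|_\sigma$, by downward induction from $|\beta|=N$. □

**Proposition 16** *Suppose also that $\|a_\alpha\|_{3/2}\le M$. For $q\in\Lambda_{3/2}$, the solution $v=\mathcal Sq$ of (7) satisfies $\|v\|_{n+3/2}\le C\|q\|_{3/2}$.*

PROOF. Normalize so that $\|q\|_{3/2}=1$. Corollary 13 gives $\|v\|_{-s_1}\le C$ for some half-integer $s_1\ge s_0$. It is enough to show that $\|v\|_\sigma\le C$ implies $\|v\|_{\sigma+1}\le C$ whenever $\sigma\le n+\frac12$.

Fix an integer $N\ge s_0+n+2$, and let $|\beta|=N$. The function $w=\partial^\beta v$ solves (7) with source

$$\tilde q=\partial^\beta q+\sum_\alpha\sum_{0<\gamma\le\beta}\binom\beta\gamma\partial^\gamma a_\alpha\,\partial^{\beta-\gamma+\alpha}v.$$

Put $s=N-\sigma-1\ge s_0$, and note that $N-\frac32\le s+n$. By (14), $\partial^\beta q=O(\delta^{-s-n})$. A term of the sum with $|\gamma|=k\ge1$ is $O(\delta^{-e})$, where

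$$e=(k-\tfrac32)_++(N-k+n-\sigma)_+.$$

If the second summand is positive, then $e\le s+n$, because $(k-\frac32)_+\le k-1$. Otherwise $e\le N-\frac32\le s+n$. Thus $\delta^{s+n}|\tilde q|\le C$.

Corollary 13 provides a solution in $X_s$ with source $\tilde q$. Both this solution and $w$ belong to $X_{s+1}$, so they are equal by uniqueness in that space. Therefore $\delta^{N-\sigma-1}|\partial^\beta v|\le C$, and Lemma 15 gives $\|v\|_{\sigma+1}\le C$. □

**Proof of Theorem 3.** We work on $[0,T']$. The preceding constants are uniform for $T'\le T$. Write

$$F=F_0(y,t)+\sum a_\alpha(y,t)z_\alpha+Q(y,t,z),$$

where $Q$ vanishes to second order at $z=0$. By Condition 2, the Taylor coefficients of $F$ of degree $k$ in $z$ have $\Lambda_{3/2}$-norm at most $M(\sqrt m/\kappa)^k$. The product estimate therefore gives, for $u$ and $u'$ in a small ball of $\Lambda_{n+3/2}$,

$$\|Q(Ju)-Q(Ju')\|_{3/2}\le C\big(\|u\|_{n+3/2}+\|u'\|_{n+3/2}\big)\|u-u'\|_{n+3/2}.$$

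Let $u^0=\int_0^tF_0\,d\tau$, so that $\|u^0\|_{n+3/2}\le\eta$. Since $\mathcal SF_0=u^0+\mathcal S(Lu^0)$, Proposition 16 gives $\|\mathcal SF_0\|_{n+3/2}\le C_1\eta$. For small $\epsilon$, the map

$$u\mapsto\mathcal SF_0+\mathcal SQ(Ju)$$

is a contraction of the ball of radius $2C_1\eta$ in $\Lambda_{n+3/2}$. Its fixed point solves (2).

Choose $\kappa_1\le\kappa/2$ so small that (3), with $\mu/2$, holds for $P(y,t,z;\nu)$ whenever $|z|\le\kappa_1$. Decrease $\epsilon$ so that $C\epsilon\le\kappa_1/2$. Let $u$ and $u'$ be solutions with $|Ju|,|Ju'|\le\kappa_1$. Their difference is bounded and solves (7) with $q=0$ and coefficients

$$\int_0^1F_{z_\alpha}\big(y,t,xJu+(1-x)Ju'\big)\,dx.$$

These are bounded and holomorphic, and they satisfy (3) with $\mu/2$. Corollary 13 gives $u=u'$. □

## 5 Solutions in Sectors

We use Watson's uniqueness lemma [11]. A function that is holomorphic and $O(e^{-c|\zeta|^k})$ near infinity in a sector of opening greater than $\pi/k$ vanishes identically.

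**Proof of Theorem 5.** Suppose that $\mathcal V$ contains the polydisc of radius $R$ about $y$, and let $k\ge R$ be an integer. Iterate the hypothesis $k$ times, reducing the radius by $R/k\le1$ at each step. Cauchy's inequalities give

$$|w(y,t)|\le\sup|w|\,\frac{\big(C_2T(k/R)^n\big)^k}{k!}\le\sup|w|\,\Big(\frac{eC_2Tk^{n-1}}{R^n}\Big)^k.$$

Take for $k$ the integer part of $\big(R^n/(e^2C_2T)\big)^{1/(n-1)}$, which exceeds $R$ when $R$ is large. Then $|w(y,t)|\le C\exp(-cR^{n/(n-1)})$.

Translate the vertices to the origin, and take $y^0$ with each $y^0_i$ near the corresponding bisector. For large $\zeta$ in a sector of opening greater than $\pi(n-1)/n$, the estimate applies at $y=\zeta y^0$ with $R=c|\zeta|$. Watson's lemma gives $w(\zeta y^0,t)=0$. Thus $w(\cdot,t)$ vanishes on an open set, and hence on $\mathcal V$. □

**Lemma 17** *For $0<\theta<\pi$, the set $S_\theta^d$ satisfies Condition 1, with $|\arg\nu_i|\le|\theta-\pi/2|$ for every $i$.*

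PROOF. Put

$$\ell_i=\operatorname{Re}y_i-|y_i|\cos\theta,\qquad\delta=\Big(1+\sum_i\ell_i^{-1}\Big)^{-1}.$$

The function $\ell_i$ is positive exactly for $y_i\in S_\theta$. It is Lipschitz, and $|\nabla^2\ell_i|\le C/\ell_i$. We have

$$\nu_i=(\delta/\ell_i)^2\big(1-\cos\theta\ \bar y_i/|y_i|\big).$$

The last factor has modulus between $1-|\cos\theta|$ and $2$. Its argument is at most $\arcsin|\cos\theta|=|\theta-\pi/2|$ in absolute value. The upper bounds in Condition 1 follow from $\delta\le\ell_i$. The lower bound follows from $\sum\delta/\ell_i=1-\delta$. □

**Proof of Theorem 4.** The symbol is a homogeneous polynomial in $p$ with bounded coefficients. Hence (4) holds, with $\mu/2$, for some $\theta_1\in(\theta,\theta_0)$ in place of $\theta$. For $R\in(0,\infty)^d$ with large components, put

$$\Omega_R=R+S_{\theta_1}^d,\qquad W(R)=\prod_iR_i^{-a_i}\sum_iR_i^{-1}.$$

On the unit neighborhood of $\Omega_R$ we have $|y_i|\ge cR_i$. Cauchy's inequalities on discs of radii $c'|y_i|$ give $|Jg-z^g|\le CW(R)$ there.

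The function $u=f-g$ must solve (2) with right side

$$G(y,t,z)=F(y,t,Jg+z)-F(y,t,z^g),\qquad|z|<\kappa/2.$$

On that neighborhood $G$ is bounded, and $|G(y,t,0)|\le CW(R)$. Its symbol at $z=0$ differs from $P(y,t,z^g;p)$ by $O(W(R)|p|^n)$. By Lemma 17 and Cauchy's inequalities, Conditions 1 and 2 hold on $\Omega_R$ with constants independent of $R$, and $\eta\le CTW(R)$.

There is therefore $R^0$ such that, for $R\ge R^0$ componentwise, Theorem 3 gives a solution $u^R$ on $\Omega_R\times[0,T]$ with $|Ju^R|\le CW(R)$. By uniqueness, $u^R$ is the restriction of $u^{R^0}$. If $\rho$ is large, each $y\in\mathcal D_{\theta,\rho}$ belongs to $\Omega_R$ with $R_i=c''|y_i|\ge R^0_i$. This proves existence and (5).

Increase $\rho$ so that $|Jf-z^g|\le\kappa/2$. Since $F$ is bounded and holomorphic,

$$|F(y,t,z)-F(y,t,Jf)|\le C|z-Jf|\qquad\text{whenever }|z-z^g|<\kappa.$$

Theorem 5 thus applies to the difference between $f$ and any other solution on a wide set. □

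**Proof of Corollary 6.** The ordinary differential equation is $g_t=b_0(y,t;g)g+r$. By Gronwall's inequality, for large $|y|$ it has a holomorphic solution $g=O(y^{-a})$ on $[0,T]$. The symbol is $-(1+b_3(y,t;g))p^3$, and $b_3(y,t;g)\to0$. Since $3|\theta-\pi/2|<\pi/2$, (4) holds after increasing $\rho_0$. Theorem 4 gives $f$.

If $f^*$ is another solution with $|f^*|<\kappa$, write

$$b_j(f^*)\partial^jf^*-b_j(f)\partial^jf=b_j(f^*)\partial^j(f^*-f)+\big(b_j(f^*)-b_j(f)\big)\partial^jf.$$

Since $Jf$ is small, this is $O(|J(f^*-f)|)$, and Theorem 5 applies. □

## 6 Summability in Time

**Proof of Theorem 7.** We solve the equation along rays in the $t$-plane, join the solutions, and then estimate the remainder.

*Solutions along rays.* Choose $\gamma_0$ slightly larger than $\pi/2-(\pi-\varphi)/n$, so that $\gamma_0<\theta-\pi/2$ and $Y\subset S_{\pi/2-\gamma_0}$. Then $n\gamma_0+\pi/2-\varphi>(n-1)\pi/2$. We can therefore choose $0<\psi_1<\pi/2-\varphi$ with

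$$\psi_0:=n\gamma_0+\psi_1>(n-1)\pi/2.$$

Fix $h\in(0,1)$ such that $\operatorname{Re}(e^{-i\gamma}y)>3h$ for $y\in Y$ and $|\gamma|\le\gamma_0$. Let

$$H_\gamma=\{y:\operatorname{Re}(e^{-i\gamma}y)>h\}.$$

These half-planes lie at distance at least $h$ from $\partial S_\theta$. By Lemma 17, after a rotation, they satisfy Condition 1 with $\nu$ a positive multiple of $e^{-i\gamma}$.

On the ray $\arg t=\psi$, the equation has right side $e^{i\psi}F$. At $t=0$, $z=0$, its symbol at $\nu$ is

$$-|\nu|^ne^{i(\psi-n\gamma)}(-1)^{n+1}F_{z_n}(y,0,0).$$

If $|\psi-n\gamma|<\psi_1$, then (3) holds uniformly for small $|t|$. Theorem 3 gives a solution on $H_\gamma$ along each such ray, for $|t|<T_1$, with $T_1$ independent of $\gamma$ and $\psi$. Denote it by $u^\gamma(y,t)$.

*Holomorphy in $t$.* For $\tau$ on one of these rays, the function $v_\tau(y,x)=u^\gamma(y,\tau x)$, $0\le x\le1$, is a zero of

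$$\Psi(\tau,v)=v_x-\tau F(y,\tau x,Jv).$$

Let $Z=\{v\in\Lambda_{n+3/2}:v(y,0)=0,\ v_x\in\Lambda_{3/2}\}$, with its natural norm. If $T_1$ is small, so is $\|Jv_\tau\|_{3/2}$, by the proof of Theorem 3. The Taylor series of $F$ in $(t,z)$ then converges in the algebra $\Lambda_{3/2}$. Thus $\Psi$ is holomorphic from a neighborhood of $(\tau,v_\tau)$ in $\mathbb C\times Z$ into $\Lambda_{3/2}$.

The derivative of $\Psi$ in $v$ is $\partial_x-L$, where $L$ satisfies the hypotheses of Proposition 16. It is therefore an isomorphism. The implicit function theorem gives a holomorphic family of zeros, and by uniqueness in Theorem 3 this family is $v_\tau$. Hence $u^\gamma(y,\tau)=v_\tau(y,1)$ is holomorphic in $\tau$.

*Joining the solutions.* If a ray is allowed for both $\gamma$ and $\gamma'$, then $|\gamma-\gamma'|<\pi/n$. So $H_\gamma\cap H_{\gamma'}$ is wide, and Theorem 5 gives $u^\gamma=u^{\gamma'}$ on that ray. We obtain a single solution $u$, holomorphic for $|\arg t|<\psi_0$, $0<|t|<T_1$, and $y$ within distance $h$ of $Y$. It satisfies $|Ju|\le\kappa/2$.

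*The remainder.* Fix $y_0\in Y$ and $N\ge1$. Let $D_0$ be the disc of radius $h$ about $y_0$. For $1\le j\le N$, obtain $D_j$ from $D_{j-1}$ by reducing the radius by $\frac h4N^{-1+1/n}j^{-1/n}$. The total reduction is at most $h/2$, and

$$\sup_{D_j}|Jw|\le CN^{n-1}j\sup_{D_{j-1}}|w|\tag{15}$$

for holomorphic $w$.

Define the Picard iterates $U_0=0$ and $U_j=\int_0^tF(y,\tau,JU_{j-1})\,d\tau$. The function $F$ is bounded and Lipschitz in $z$ for $|z|\le\kappa/2$. The factor $j$ in (15) cancels the factor $1/j$ from integrating $|\tau|^{j-1}$. Induction on $j\le N$ therefore gives

$$\sup_{D_j}|J(U_j-U_{j-1})|\le q^j,\qquad\sup_{D_j}|J(u-U_j)|\le\kappa q^j,\qquad q:=BN^{n-1}|t|,$$

with $B$ large and independent of $N$. The induction is valid for $q\le q_0$, where $q_0/(1-q_0)=\kappa/2$, because the first estimate then keeps $|JU_j|\le\kappa/2$.

The first estimate holds on the full disc $|t|\le t_N:=q_0/(BN^{n-1})$. The second holds where also $u$ is defined. So $U_N(y_0,\cdot)$ is holomorphic and bounded by $\kappa/2$ on that disc. Its Taylor coefficients through order $N$ are those of the formal solution. In particular, $|u_k(y_0)|\le\frac\kappa2t_N^{-k}$ for $k\le N$.

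For $|t|\le t_N/2$, comparison with $U_N$ bounds the left side of (6) by $2\kappa(|t|/t_N)^N$. For $|t|>t_N/2$, estimating each term separately bounds it by $\kappa N(2|t|/t_N)^N$. Since $N^N\le e^NN!$, (6) follows. □

## 7 Example 1: The Airy Equation and Sharpness of the Angles

Consider $f_t=f_{yyy}$, whose symbol is $-p^3$. For $\pi/3<\theta<2\pi/3$, Theorem 3 and Lemma 17 give a bounded solution on $S_\theta$ for a short time, provided $f_I$ and its derivatives are bounded there. Theorems 5 and 7 require an opening greater than $2\pi/3$ and a half-angle greater than $2\pi/3$, respectively.

**Proposition 18** *For this equation the following hold.*

*(a) If $0<\theta<\pi/3$ or $2\pi/3<\theta<\pi$, there is an $f_I$, bounded with all its derivatives on $S_\theta$, for which no bounded solution exists on any $\mathcal D_{\theta,\rho}\times[0,T]$.*

*(b) There is a nonzero bounded solution with $f_I=0$ in the sector $0<\arg y<2\pi/3$.*

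*(c) If $\theta<2\pi/3$, there is an $f_I$, bounded with all its derivatives on $S_\theta$, whose formal solution at $y=1$ is not $1/2$-summable in the direction $0$.*

PROOF. (a) Let $\theta>2\pi/3$ and $f_I=1/(1+y)$. The function

$$\int_0^\infty e^{-p(1+y)-p^3t}\,dp$$

is a bounded solution for $\operatorname{Re}y>0$. For $t>0$ it is entire, nonconstant, and of order at most $3/2$. By Theorem 5, a bounded solution on $\mathcal D_{\theta,\rho}$ would coincide with it. The complementary sector has opening less than $2\pi/3$. The Phragmén–Lindelöf principle would then make this entire function bounded, which is impossible.

Now let $\theta<\pi/3$, and put

$$p_k=ke^{i(\pi/2-\theta)},\qquad f_I=\sum_{k\ge1}e^{-k^2-p_ky}.$$

Suppose that $f$ is a bounded solution. On the ray $y=y_0+xe^{i\theta}$, $x\ge0$, with $y_0>0$ large, each derivative of $f$ is bounded and $|e^{p_ky}|$ is constant. Let

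$$m_X(t)=X^{-1}\int_0^Xe^{p_ky}f\,dx.$$

Integration by parts gives $m_X'=-p_k^3m_X+O(1/X)$ as $X\to\infty$. Also $m_X(0)\to e^{-k^2}$. Hence

$$e^{-k^2+k^3T\sin3\theta}\le e^{ky_0}\sup|f|,$$

which is false for large $k$.

(b) Take

$$f=\int_0^t\tau^{-1/3}\operatorname{Ai}\big(e^{-i\pi/3}y\,(3\tau)^{-1/3}\big)\,d\tau.$$

The integrand solves the equation. The Airy function is bounded for $|\arg\zeta|\le\pi/3$ and decays exponentially inside this sector. Thus $f$ is a solution, and $|f|\le Ct^{2/3}$.

(c) Take $f_I=1/(y-y_*)$, where $y_*=1+Re^{2\pi i/3}$ and $R$ is large. At $y=1$, the coefficient of $t^k$ is

$$(1-y_*)^{-1}R^{-3k}(3k)!/k!.$$

The Borel transform is obtained by dividing this by $(2k)!$. By Pringsheim's theorem it is singular at the positive point $4R^3/27$. Summability in the direction $0$ would require analytic continuation along the positive axis [11]. □

**Comment 2:** We do not decide existence at the two limiting angles. Part (b) shows that the opening in Theorem 5 is optimal when the direction is arbitrary. A smaller opening may suffice in particular directions.

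## 8 Example 2: Two Nonlinear Equations

The first example of [1] is $H_t=H^3H_{yyy}$. Let $H_I$ be bounded and holomorphic on $\mathcal D_{\theta_0,\rho_0}$, with $|H_I|\ge c>0$ and $|\arg H_I|\le\varphi<\pi/6$. Here $g=H_I$, and the symbol is $-H_I^3p^3$.

If $\theta<\theta_0$ and $|\theta-\pi/2|<\pi/6-\varphi$, Theorem 4 gives, for every $T$, a unique solution

$$H=H_I+O(1/y)$$

on some $\mathcal D_{\theta,\rho}\times[0,T]$. One may take $H_I=1+\varepsilon\sin\log y$ with $\varepsilon$ small. This datum has no limit at infinity, so the equation as it stands is not covered by [1] or [2].

For the Korteweg–de Vries equation $f_t=f_{yyy}+ff_y$, let $f_I$ be rational and bounded at infinity. For a suitable $y_*$, it is bounded with all its derivatives on $y_*+S_{3\pi/4}$. Theorem 7, applied to $f-f_I$ with $\varphi=0$, shows that the formal solution is $1/2$-summable in the direction $0$ for $|\arg(y-y_*)|<\pi/3$. This includes $f_I=c(1-y)^{-2}$ with $c>0$, for which Joshi, Petersen and Schubert [12] proved that the series diverges.

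## 9 Conclusion

Existence and uniqueness for holomorphic evolution systems follow from a sign condition on the principal symbol at the conormal of the domain. In sectors this recovers the existence and uniqueness theorems of [1, 2], without decay and with a variable, solution-dependent principal part. It also gives uniqueness in sectors of optimal opening. Applied along complex directions of time, the same result yields summability of the formal solution.

## References

[1] O. Costin and S. Tanveer, Existence and uniqueness for a class of nonlinear higher-order partial differential equations in the complex plane, *Comm. Pure Appl. Math.* 53 (2000), 1092–1117; arXiv:math/0203045.

[2] O. Costin and S. Tanveer, Nonlinear evolution PDEs in $\mathbb R^+\times\mathbb C^d$: existence and uniqueness of solutions, asymptotic and Borel summability properties, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 24 (2007), 795–823.

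[3] W. K. Hayman, The local growth of power series: a survey of the Wiman–Valiron method, *Canad. Math. Bull.* 17 (1974).

[4] J. Sjöstrand, Singularités analytiques microlocales, *Astérisque* 95 (1982).

[5] L. Boutet de Monvel, On the index of Toeplitz operators of several complex variables, *Invent. Math.* 50 (1979).

[6] A. Lunardi, *Analytic Semigroups and Optimal Regularity in Parabolic Problems*, Birkhäuser, 1995.

[7] S. Ervedoza and A. Tendani-Soler, On the reachable space for parabolic equations, arXiv:2507.15407.

[8] D. A. Lutz, M. Miyake and R. Schäfke, On the Borel summability of divergent solutions of the heat equation, *Nagoya Math. J.* 154 (1999).

[9] G. Łysik, Borel summable solutions of the Burgers equation, *Ann. Polon. Math.* 95 (2009).

[10] P. Remy, Summability of the formal power series solutions of a certain class of inhomogeneous nonlinear partial differential equations with a single level, *J. Differential Equations* 313 (2022).

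[11] W. Balser, *Formal Power Series and Linear Systems of Meromorphic Ordinary Differential Equations*, Springer, 2000.

[12] N. Joshi, J. A. Petersen and L. M. Schubert, Nonexistence results for the Korteweg–de Vries and Kadomtsev–Petviashvili equations, arXiv:solv-int/9905010.
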